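\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\allowdisplaybreaks
\begin{document}

\title[Stable blow-up for the liquid crystal system]{Stable finite time blow-up of strong solutions to the density-dependent liquid crystal system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the full Ericksen--Leslie system in $\R^2$, with the Oseen--Frank energy, the Leslie stress and a density that may vanish. We prove that, whenever the splay and twist constants differ, strong solutions break down in finite time for open sets of initial data. No symmetry and no smallness of the coupling is required. For all far-field directions but one, breakdown occurs for every datum whose energy is close to the infimum in a nontrivial homotopy class, and this is false if the two constants are equal. Breakdown can also be triggered by a localized perturbation of an arbitrary state. The proof combines a sharp topological bound for the Oseen--Frank energy with a no-neck theorem.
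\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the density-dependent Ericksen--Leslie system on $\R^2$:
\begin{equation}\label{el}\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\n P=\dv(\sigma^E+\sigma^L),\\
\gamma_1\mathring d+\gamma_2\big(Ad-(d\cdot Ad)d\big)=h,\qquad |d|=1.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho\geq0$, the velocity $u=(u^1,u^2,0)$, the pressure $P$ and the director $d\in S^2$. They do not depend on $x_3$, and the momentum equation stands for its first two components. The matrices $A$ and $\Omega$ are the symmetric and skew parts of $\n u=(\partial_ju^i)$, and
$$
\dot d=\partial_td+(u\cdot\n)d,\qquad \mathring d=\dot d-\Omega d.
$$
Given splay, twist and bend constants $k_1,k_2,k_3>0$, put $k=\min\{k_1,k_2\}$. The Oseen--Frank energy is $E(d)=\int_{\R^2}W(d,\n d)dx$, where
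\begin{equation}\label{OF}
2W=k_1(\dv d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+k\big(\tr(\n d)^2-(\dv d)^2\big).
\end{equation}
The last term is a null Lagrangian, whose coefficient only affects the pressure. The molecular field $h=h(d)$ is the part of $-\delta E/\delta d$ orthogonal to $d$. The stresses are $\sigma^E_{ij}=-\partial_id\cdot\partial W/\partial(\partial_jd)$ and
$$
\sigma^L=\alpha_1(d\cdot Ad)d\otimes d+\alpha_2\mathring d\otimes d+\alpha_3d\otimes\mathring d+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad,
$$
and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$. Our only assumption on the Leslie coefficients is that the dissipation
$$
\mathcal D=\alpha_1(d\cdot Ad)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Ad|^2+(\alpha_2+\alpha_3+\gamma_2)\mathring d\cdot Ad+\gamma_1|\mathring d|^2
$$
satisfies $\mathcal D\geq\mu(|A|^2+|\mathring d|^2)$ for some $\mu>0$.

When the density is constant, the planar system has global weak solutions with at most finitely many singular times. This extension of Struwe's theorem \cite{STRUWE} on the harmonic map flow is due to Lin--Lin--Wang \cite{LLW} and Hong \cite{HONG} for the simplified model, and to Hong--Xin \cite{HONGXIN}, Huang--Lin--Wang \cite{HLW} and Wang--Wang \cite{WW} for the Oseen--Frank energy and the Leslie stress. Uniqueness was proved by Li--Titi--Xin \cite{LTX} and Wang--Wang--Zhang \cite{WWZ}.

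Much less is known about whether singular times occur. For $k_1=k_2=k_3$, the symmetric harmonic map flows of Chang--Ding--Ye \cite{CDY} give examples with $u=0$. Examples with a nontrivial flow were constructed by Lai--Lin--Wang--Wei--Zhou \cite{LLWWZ}, by a gluing method, for the simplified model with a small coupling constant. See also Chen--Huang--Xu \cite{CHX} for a model with director inertia, and Huang--Lin--Liu--Wang \cite{HLLW} for the simplified model in three dimensions. Planar blow-up of the harmonic map flow is stable in the corotational class, by Rapha\"el--Schweyer \cite{RS}, and stable in codimension one, by D\'avila--del Pino--Wei \cite{DPW}, but it is expected to disappear under general perturbations, see van den Berg--Williams \cite{BW}. For the stability of the harmonic maps of least energy, see D\'avila--Van Steirteghem \cite{DV}.

For variable density and equal elastic constants, local strong solutions with vacuum were obtained by Wen--Ding \cite{WD}, and by Gong--Li--Xu \cite{GLX} in $\R^3$ in the presence of the high order coupling terms. The system in \cite{GLX} has $(\alpha_1,\dots,\alpha_6)=(-1,-1,0,2,1,0)$. For the simplified planar model, Li \cite{LI} showed that strong solutions are global under an angle condition on the director, as Lei--Li--Zhang \cite{LLZ} did for constant density.

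We are not aware of an open set of planar data leading to a singularity, for any choice of the constants in (\ref{el}). Our purpose is to show that such sets exist for all Leslie coefficients and all Frank constants with $k_1\neq k_2$. This covers the usual nematics, in which $k_2<k_1$.

We first fix the notation. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, let $B_r(x)$ denote a disc, $B_r=B_r(0)$, and let $(u)_B$ be the mean of $u$ over $B$. Let $\mathcal X$ be the set of continuous maps $d:\R^2\to S^2$ with $\n d\in L^2$ that have a limit $d(\infty)$ at infinity. Such a map has the degree $\deg d=\frac1{4\pi}\int d\cdot(\partial_1d\times\partial_2d)dx$. We set
\begin{equation}\label{Estar}
E_*=2\pi\int_{-1}^1\sqrt{k^2s^2+kk_3(1-s^2)}\,ds.
\end{equation}
We shall see that $|N|E_*$ is the infimum of $E$ over the maps of degree $N$ with any prescribed value at infinity.

By a \emph{strong solution} on $[0,T)$, with data $(\rho_0,u_0,d_0)$ and far field $d_*\in S^2$, we mean a distributional solution of (\ref{el}) taking these data, such that for every $T'<T$
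\begin{gather*}
0\leq\rho\leq\|\rho_0\|_{L^\infty}<\infty,\qquad (\rho,u)\in C([0,T'];L^2_{loc}),\qquad \n u\in L^2(0,T';L^2),\\
d\in C(\R^2\times[0,T']),\qquad \n d\in L^\infty(0,T';H^1),\qquad \lim_{|x|\to\infty}\sup_{t\leq T'}|d(x,t)-d_*|=0,
\end{gather*}
and such that $\mathcal E(t)=\frac12\int\rho|u|^2dx+E(d)$ obeys
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\!\!\int_{\R^2}\mathcal D\,dxds\leq\mathcal E_0:=\mathcal E(0)<\infty,\qquad 0\leq t<T.
\end{equation}
This is less than is usually required. In the usual classes (\ref{EI}) holds with equality, by integration by parts and the identities $\dv\sigma^E=-\n W-(\n d)^Th$ and $\sigma^L:\n u+h\cdot\dot d=\mathcal D$.

Our first result concerns data of nearly minimal energy.

\begin{theorem}\label{th1}
Let $k_1\neq k_2$, let $N\geq1$ be an integer and let $\eta\in(0,1)$. There is $\delta>0$, depending only on $k_1,k_2,k_3,N,\eta$, such that every strong solution on $[0,T)$ with
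$$
\deg d_0=N,\qquad |d_*+e_3|>\eta,\qquad \mathcal E_0<NE_*+\delta
$$
satisfies
$$
T\leq C\,(\mathcal E_0-NE_*)\,\big|\{x:|d_0(x)+e_3|<\eta\}\big|<\infty.
$$
Here $C$ depends in addition on the Leslie coefficients, but not on the density.

If instead $k_1=k_2$, then for every $N\geq1$ and every $d_*$ there is a time-independent strong solution of degree $N$ and energy $NE_*$. Such a solution also exists, for all Frank constants, when $N=1$ and $d_*=-e_3$.
\end{theorem}

The second result has no restriction on the size of the data or on their degree.

\begin{theorem}\label{th2}
Let $k_1\neq k_2$, $N\geq1$ and $\tau>0$. Let $0\leq\rho_0\in L^\infty$ with $\rho_0\not\equiv0$, let $\bar u\in L^2$ be divergence free, let $\bar d\in\mathcal X$, and let $B$ be a closed disc on which $\bar d\neq-e_3$. There is $\delta>0$ such that, if
\begin{gather*}
\|\sqrt{\rho_0}(u_0-\bar u)\|_{L^2}+\|d_0-\bar d\|_{L^2}+\|d_0-\bar d\|_{L^\infty(\R^2\setminus B)}<\delta,\\
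\deg d_0=\deg\bar d+N,\qquad E(d_0)<E(\bar d)+NE_*+\delta,
\end{gather*}
then every strong solution on $[0,T)$ with data $(\rho_0,u_0,d_0)$ has $T\leq\tau$.
\end{theorem}

The third result reduces blow-up for all data of nonzero degree to a static question. It also shows that the range of energies leading to blow-up need not shrink as the anisotropy vanishes.

\begin{theorem}\label{th3}
{\rm(i)} For any Frank constants, if there is a strong solution on $[0,\infty)$ with $\deg d_0\neq0$, then there is a nonconstant smooth $\omega\in\mathcal X$ with
\begin{equation}\label{steady}
h(\omega)=0,\qquad \omega(\infty)=d_*,\qquad E(\omega)+E_*|\deg d_0-\deg\omega|\leq\mathcal E_0.
\end{equation}

{\rm(ii)} For any $M,\eta>0$ there is $\varepsilon>0$ with the following property. If $0<|k_1-k_2|\leq\varepsilon k_2$ and $|k_3-k_2|\leq M|k_1-k_2|$, then every strong solution on $[0,T)$ with
$$
|\deg d_0|=1,\qquad \dist(d_*,\{e_3,-e_3\})\geq\eta,\qquad \mathcal E_0\leq(12\pi-\eta)k_2
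$$
has $T<\infty$.
\end{theorem}

\begin{remark}
(a) The hypotheses of Theorems \ref{th1} and \ref{th2} are preserved by small perturbations of $(u_0,d_0)$ in $L^2\times(H^1\cap L^\infty)$. This is what we mean by stable blow-up. Lemma \ref{GROUND} gives smooth data for Theorem \ref{th1}. For Theorem \ref{th2} with $\bar d$ smooth, one makes $\bar d$ constant near the centre of $B$ and inserts there a shrunken copy of a map from that lemma.

(b) The symmetry $d\mapsto-d$ gives the same statements for negative $N$, with $e_3$ in place of $-e_3$. The perturbation in Theorem \ref{th2} can therefore be placed at any point. Taking $\deg\bar d=-1$, $N=1$ and $\bar u=0$ yields stable blow-up from data of degree zero, with energy arbitrarily close to $2E_*$.

(c) For constant density and Leslie coefficients as in \cite{WW}, smooth data have local strong solutions. Thus the singular times allowed in \cite{WW} do occur, for an open set of data. For variable density our theorems bound the life span of any strong solution; we do not construct local solutions. We also do not determine the rate or the profile of the blow-up.
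\end{remark}

The high order coupling terms and the unequal constants leave no maximum principle, and we do not try to construct an approximate solution. The proof uses the energy law and two static facts. First, if $k_1\neq k_2$, a map of degree $N\geq1$ and energy $NE_*$ must tend to $-e_3$ at infinity. Other far fields can be reached at almost no cost in energy, but only through a long logarithmic neck. Second, such a neck cannot exist when $h$ is small. Consequently, if $y$ measures the linear size of the region where $d$ is close to $-e_3$, then $y\|h\|_{L^2}$ is bounded from below. An incompressible flow does not enlarge this region, so the dissipation exhausts the available energy in finite time. The use of a time of small dissipation to contradict the topology of the data follows Chen--Ding \cite{CD} and \cite{HLLW}. In those works the dimension is at least three, where nontrivial classes contain maps of small energy.

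Section \ref{sec2} treats the minimizers of $E$, and Section \ref{sec3} the maps with small molecular field. Section \ref{sec4} contains the estimates for solutions of (\ref{el}). The theorems are proved in Section \ref{sec5}.

\section{Ground states of the Oseen--Frank energy}\label{sec2}

A unit vector field satisfies $|\n d|^2=\tr(\n d)^2+(d\cdot\curl d)^2+|d\times\curl d|^2$ and $d\times\curl d=-(d\cdot\n)d$. Hence (\ref{OF}) is the value at $p=d$, $G_i=\partial_id$ of
\begin{equation}\label{W}
W(p,G)=\frac12a^{ij}(p)\,G_i\cdot G_j+\frac12|k_1-k_2|\,Y(p,G)^2.
\end{equation}
Here $a^{ij}(p)=k\delta_{ij}+(k_3-k)p^ip^j$, repeated indices are summed over $\{1,2\}$, and
$$
Y=e_i\cdot G_i\quad\text{if }k_1\geq k_2,\qquad Y=p\cdot(e_i\times G_i)\quad\text{if }k_1<k_2.
$$
Thus $Y$ is the splay in the first case and the twist in the second. We use (\ref{W}) for all $p\in S^2$ and $G=(G_1,G_2)\in(\R^3)^2$, and write $W=\frac12G_i\cdot M^{ij}(p)G_j$ with $(M^{ij})^T=M^{ji}$. Note that $W\geq\frac12\min\{k,k_3\}|G|^2$.

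We shall use the following standard fact:
\begin{equation}\label{REG}
\text{a weak solution of $h(d)=0$ in $W^{1,s}_{loc}$, with $s>2$, is smooth.}
\end{equation}
Indeed, in a chart of $S^2$ it solves a strongly elliptic system in divergence form, with H\"older coefficients and right side $O(|\n d|^2)$. The $L^s$ estimates improve $s<4$ to $2s/(4-s)$, and after finitely many steps the Schauder estimates apply.

Define
$$
m(p)=\Big((p^3)^2+\frac{k_3}k\big(1-(p^3)^2\big)\Big)^{\frac12},\qquad q_\pm(p,G)=W(p,G)\mp k\,m(p)\,p\cdot(G_1\times G_2),
$$
and abbreviate $q_\pm(d)=q_\pm(d,\n d)$. The next lemma is an anisotropic form of the inequality of Belavin--Polyakov \cite{BP}.

\begin{lemma}[\textbf{Topological bound}]\label{BOUND}
The quadratic forms $q_\pm(p,\cdot)$ are nonnegative, and
\begin{equation}\label{BPS}
E(d)=\pm E_*\deg d+\int_{\R^2}q_\pm(d)dx,\qquad d\in\mathcal X.
\end{equation}
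If $k_1\neq k_2$ and $p\neq-e_3$, the pairs $G\in(T_pS^2)^2$ with $q_+(p,G)=0$ form a line, and each nonzero pair on this line is a basis of $T_pS^2$.
\end{lemma}

\begin{proof}
All the expressions are invariant under simultaneous rotations of $x$ and $d$ about $e_3$. We may thus take $p=(\sin\theta,0,\cos\theta)$ with $0\leq\theta\leq\pi$. Then $a=k\operatorname{diag}(m^2,1)$, so $W\geq km|G_1||G_2|$ and $q_\pm\geq0$. For $d\in\mathcal X$ and continuous $f$, the degree formula reads
\begin{equation}\label{DEG}
\int_{\R^2}f(d)\,d\cdot(\partial_1d\times\partial_2d)dx=\deg d\int_{S^2}f.
\end{equation}
Since $k\int_{S^2}m=E_*$, this gives (\ref{BPS}).

For tangent $G$ we have
\begin{equation}\label{SQ}
q_+=\frac k2|G_2-m\,p\times G_1|^2+\frac12|k_1-k_2|Y^2.
\end{equation}
Let $f_1=(\cos\theta,0,-\sin\theta)$ and $f_2=e_2$, so that $f_1\times f_2=p$. The first square vanishes exactly when
\begin{equation}\label{AB}
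G_1=b_1f_1+b_2f_2,\qquad G_2=m(b_1f_2-b_2f_1)
\end{equation}
for some real $b_1,b_2$. For such $G$,
\begin{equation}\label{ST}
e_i\cdot G_i=(m+\cos\theta)b_1,\qquad p\cdot(e_i\times G_i)=(m+\cos\theta)b_2.
\end{equation}
Now $m>|\cos\theta|$ for $0<\theta<\pi$, so $m+\cos\theta>0$ unless $p=-e_3$. Thus $Y=0$ forces one of $b_1,b_2$ to vanish, which proves the last assertion.
\end{proof}

Since $q_\pm$ is nonnegative and convex in $G$, the integral of $q_\pm(d)$ over any open set is lower semicontinuous under weak convergence in $H^1_{loc}$. It is also invariant under dilations.

The rotationally symmetric profiles in the next lemma are of the type of the escaped configurations of Cladis--Kl\'eman \cite{CK}.

\begin{lemma}[\textbf{Ground states}]\label{GROUND}
{\rm(i)} There is a smooth $\omega_*\in\mathcal X$ of degree one with $E(\omega_*)=E_*$, $h(\omega_*)=0$ and $\omega_*(\infty)=-e_3$.

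{\rm(ii)} For any $d_*\in S^2$, $N\geq1$ and $\delta>0$, there is a smooth map of degree $N$, equal to $d_*$ outside a compact set, with energy less than $NE_*+\delta$.

{\rm(iii)} If $k_1=k_2$, then for any $d_*\in S^2$ and $N\geq1$ there is a smooth $\omega\in\mathcal X$ of degree $N$ with $E(\omega)=NE_*$, $h(\omega)=0$ and $\omega(\infty)=d_*$.
\end{lemma}

\begin{proof}
(i) Regard $m$ as a function of the polar angle $\theta$, and let $r=|x|$. Put $\omega_*=\sin\theta(r)\,e+\cos\theta(r)\,e_3$, where $\theta(1)=\frac\pi2$ and
\begin{align*}
&e=(-x_2,x_1,0)/r,&&r\theta'=m\sin\theta,&&\text{if }k_1\geq k_2,\\
&e=(x_1,x_2,0)/r,&&r\theta'=m^{-1}\sin\theta,&&\text{if }k_1<k_2.
\end{align*}
As $m=1+O(\sin^2\theta)$, we have $\theta=O(r)$ at zero and $\pi-\theta=O(1/r)$ at infinity. So $\omega_*\in\mathcal X$ is Lipschitz and has degree one. At a point where $e=e_1$, its gradient has the form (\ref{AB}), with $(b_1,b_2)=(0,r^{-1}\sin\theta)$ in the first case and $(b_1,b_2)=(\theta',0)$ in the second. By (\ref{SQ}) and (\ref{ST}), $q_+(\omega_*)=0$. Therefore $\omega_*$ has energy $E_*$ and minimizes $E$ in its class. It solves $h=0$, and is smooth by (\ref{REG}).

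(ii) Cutting off $\pi-\theta$ in $R<r<2R$ changes the energy by $O(R^{-2})$. Place $N$ copies of the resulting map in disjoint discs, and extend by $-e_3$. In an annulus $L<r<L^2$ surrounding these discs, pass from $-e_3$ to $d_*$ along a fixed smooth path, constant near its ends, with parameter $\log r/\log L$. This costs $O(1/\log L)$ and does not change the degree.

(iii) Now $q_+(d)=0$ means that $\n d$ is a weakly conformal, orientation preserving map from $\R^2$, with the metric $a(d)^{-1}$, to $T_dS^2$. In a suitable linear complex coordinate $z$ on $\R^2$, the metric $a(p)^{-1}$ is a multiple of $|dz+\nu(p)d\bar z|^2$, where $\nu$ is smooth, $\sup|\nu|<1$ and $\nu(d_*)=0$. Take a rational map $g:\mathbb C\to S^2$ of degree $N$ with $g(\infty)=d_*$. If $\psi$ is a quasiconformal homeomorphism of $\mathbb C$ with
\begin{equation}\label{BEL}
\psi_{\bar\zeta}=-\nu(g(\zeta))\,\overline{\psi_\zeta},
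\end{equation}
then $d\psi+\nu(g)d\bar\psi$ is a multiple of $d\zeta$, so $\omega=g\circ\psi^{-1}$ has $q_+(\omega)=0$.

We solve (\ref{BEL}) in the classical way, see \cite{AIM}. The function $\nu\circ g$ lies in $L^s$ for every $s>2$, and the $L^s$ norm of the Beurling transform $\mathcal B$ tends to one as $s\to2$. Hence $f=-(\nu\circ g)(1+\overline{\mathcal Bf})$ has a solution $f\in L^s$ for some $s>2$. The function $\psi$ with $\psi_{\bar\zeta}=f$ and $\psi_\zeta=1+\mathcal Bf$ is quasiregular, and $\psi=\zeta+O(|\zeta|^{1-2/s})$ at infinity. It is therefore a homeomorphism. Its inverse is quasiconformal, so it belongs to $W^{1,s'}_{loc}$ for some $s'>2$. Changing variables gives $E(\omega)=NE_*$, and we conclude as in (i).
\end{proof}

For $k_1\neq k_2$ the freedom in (iii) is lost.

\begin{lemma}[\textbf{Rigidity}]\label{RIGID}
Let $k_1\neq k_2$. If $\omega\in\mathcal X$ is smooth and nonconstant, and $q_+(\omega)\equiv0$, then $\omega(\infty)=-e_3$.
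\end{lemma}

\begin{proof}
The lines in Lemma \ref{BOUND} are the kernels of a smooth family of forms of constant rank. They form a line bundle over the contractible surface $S^2\setminus\{-e_3\}$. A nowhere vanishing section is a smooth frame $(X_1,X_2)$ on this surface. On the open set $O=\{\omega\neq-e_3\}$ we then have
$$
\partial_1\omega=\sigma X_1(\omega),\qquad\partial_2\omega=\sigma X_2(\omega)
$$
for a smooth real function $\sigma$. Equating the mixed derivatives yields
$$
\partial_2\sigma\,X_1(\omega)-\partial_1\sigma\,X_2(\omega)=\sigma^2[X_1,X_2](\omega).
$$
Thus $|\n\sigma|\leq c(\omega)\sigma^2$, with $c$ continuous on $S^2\setminus\{-e_3\}$. By the Gronwall inequality, on each component of $O$ the function $\sigma$ vanishes either everywhere or nowhere.

Suppose $\omega(\infty)\neq-e_3$. Then some component $O'$ contains a set $\{|x|\geq R\}$, on which $c(\omega)$ is bounded. If $\sigma$ has no zero in $O'$, then $\n(1/\sigma)$ is bounded for $|x|\geq R$. This gives $|\n\omega|\geq c'/|x|$ there, with $c'>0$, contradicting $\n\omega\in L^2$. If $\sigma\equiv0$ in $O'$, then $\omega\equiv\omega(\infty)$ in $O'$. In that case $O'$ has no boundary point, and $\omega$ is constant.
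\end{proof}

\section{Maps with small molecular field}\label{sec3}

We call a nonconstant smooth map $\omega:\R^2\to S^2$ with finite energy and $h(\omega)=0$ a \emph{bubble}. For the Dirichlet energy, the energy identity and the absence of necks are due to Ding--Tian \cite{DT}, Qing--Tian \cite{QT} and Lin--Wang \cite{LW}. We follow their scheme, including the use of a Pohozaev identity. Since the principal part of $h$ is not the Laplacian, the decay along the neck is obtained here by compactness. The constants in Lemmas \ref{EPS}--\ref{NECK} are uniform when $(k_1,k_2,k_3)$ ranges over a compact subset of $(0,\infty)^3$.

We begin with an estimate of a well-known type, cf.\ \cite{STRUWE,HONGXIN}.

\begin{lemma}[\textbf{Small energy}]\label{EPS}
There is $\varepsilon_0>0$ such that every $d\in H^2(B_{2r};S^2)$ with $\int_{B_{2r}}|\n d|^2dx\leq\varepsilon_0$ satisfies
$$
r\|\n^2d\|_{L^2(B_r)}\leq C\big(\|\n d\|_{L^2(B_{2r})}+r\|h\|_{L^2(B_{2r})}\big).
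$$
\end{lemma}

\begin{proof}
Take $r=1$, and let $\Pi_p$ be the projection onto $T_pS^2$. We have
\begin{equation}\label{H}
h=\Pi_dM^{ij}(d)\partial_i\partial_jd+O(|\n d|^2),\qquad \Pi_d\Delta d=\Delta d+|\n d|^2d.
\end{equation}
Let $\zeta\in C_0^\infty(B_2)$ equal one on $B_1$. Integrating by parts twice, we see that
$$
\int\zeta^2\Delta d\cdot M^{ij}\partial_i\partial_jd\,dx\quad\text{and}\quad\int\zeta^2\partial_i\partial_ld\cdot M^{ij}\partial_j\partial_ld\,dx
$$
differ by at most $C\int(|\zeta\n\zeta|+\zeta^2|\n d|)|\n d||\n^2d|dx$. For $d\in H^2$ this follows by approximation, keeping the coefficients fixed. Multiplying $h$ by $\zeta^2\Delta d$ and using the Young inequality, we obtain
$$
\int\zeta^2|\n^2d|^2dx\leq C\int\big(\zeta^2|h|^2+|\n\zeta|^2|\n d|^2+\zeta^2|\n d|^4\big)dx.
$$
The inequality $\|f\|_{L^2}\leq C\|\n f\|_{L^1}$, with $f=\zeta|\n d|^2$, bounds the last term by $C\varepsilon_0\int(\zeta^2|\n^2d|^2+|\n\zeta|^2|\n d|^2)dx$. The conclusion follows for small $\varepsilon_0$.
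\end{proof}

Letting $r\to\infty$ shows that every bubble has $\int|\n\omega|^2dx\geq\varepsilon_0$.

The $2\times2$ tensor $\mathsf T_{ij}=W\delta_{ij}+\sigma^E_{ij}$ is trace free, and $\partial_j\mathsf T_{ij}=-h\cdot\partial_id$ for $d\in H^2_{loc}$. Hence the dilation invariant quantity $\mathcal P(r)=r^{-1}\int_{\partial B_r}\mathsf T_{ij}x_ix_j$ satisfies
\begin{equation}\label{POH}
\mathcal P(r)-\mathcal P(s)=-\int_{B_r\setminus B_s}h\cdot(x\cdot\n)d\,dx.
\end{equation}
In particular, $|\mathcal P(r)|\leq r\|h\|_{L^2(B_r)}\|\n d\|_{L^2(B_r)}$ if $d\in H^2(B_r)$. We put
$$
U_j=\{2^j<|x|<2^{j+1}\},\qquad\theta_j=\|\n d\|_{L^2(U_j)}.
$$

\begin{lemma}\label{STEP}
There is an integer $\ell\geq2$ with the following property. Let $U=\{2^{-\ell}<|x|<2^{\ell+1}\}$, $d\in H^2(U;S^2)$ and $\Theta:=\max_{|j|\leq\ell}\theta_j\leq1/\ell$. Then
$$
\theta_0\leq\frac12\Theta+\ell\Big(\|h\|_{L^2(U)}+\sup_{1<r<2}|\mathcal P(r)|^{\frac12}\Big).
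$$
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $d_\ell$ for each $\ell$. It satisfies $\theta_0>\Theta_\ell/2$ and $\|h\|_{L^2(U)}+\sup_{1<r<2}|\mathcal P|^{1/2}<\Theta_\ell/\ell$. Set $p_\ell=d_\ell(1,0)$ and $w_\ell=(d_\ell-p_\ell)/\Theta_\ell$. By Lemma \ref{EPS}, $w_\ell$ is bounded in $H^2_{loc}(\R^2\setminus\{0\})$. Along a subsequence the Frank constants converge, $p_\ell\to p$, and $w_\ell\to w$ weakly in $H^2_{loc}$ and strongly in $W^{1,4}_{loc}$. Since $p_\ell\cdot w_\ell=-\frac12\Theta_\ell|w_\ell|^2$, the limit takes values in $T_pS^2$. By (\ref{H}), it solves the elliptic system with constant coefficients
$$
\mathcal Lw:=\Pi_pM^{ij}(p)\partial_i\partial_jw=0\quad\text{in }\R^2\setminus\{0\}.
$$
Moreover, $\|\n w\|_{L^2(U_j)}\leq1$ for all $j$, and $\|\n w\|_{L^2(U_0)}\geq\frac12$. Dividing $\mathcal P$ by $\Theta_\ell^2$ and passing to the limit gives, for $1<r<2$,
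\begin{equation}\label{POH0}
r\int_{\partial B_r}W(p,\n w)=\int_{\partial B_r}(x\cdot\n)w\cdot V,\qquad V:=\frac{x_i}{|x|}\Pi_pM^{ij}(p)\partial_jw.
\end{equation}

Interior estimates yield $|\n w|\leq C/|x|$. Thus $\mathcal Lw=b\,\delta_0$ in $\R^2$, where $b=\int_{\partial B_r}V$ does not depend on $r$. The function $v=(x\cdot\n)w$ is bounded, and
$$
\mathcal Lv=(x\cdot\n+2)(b\,\delta_0)=0\quad\text{in }\R^2.
$$
So $v$ is constant. It follows that $w(\lambda x)=w(x)+v\log\lambda$, that $\n w$ is homogeneous of degree $-1$, and that the left side of (\ref{POH0}) is a constant $I>0$. Identity (\ref{POH0}) says $I=b\cdot v$. On the other hand, multiplying $\mathcal Lw=0$ by $w$ and integrating over $U_0$ gives
$$
2I\log2=\int_{\partial B_2}w\cdot V-\int_{\partial B_1}w\cdot V=(b\cdot v)\log2.
$$
Hence $I=0$, a contradiction.
\end{proof}

We fix $\varepsilon_1=\min\{\varepsilon_0,\ell^{-2}\}$ and $\alpha=1/(2\ell)$.

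\begin{lemma}[\textbf{Decay along a neck}]\label{NECK}
Let $U=\{r<|x|<R\}$, and let $d\in H^2_{loc}(U;S^2)$ satisfy
$$
\int_U|\n d|^2dx\leq\varepsilon_1,\qquad \|h\|_{L^2(U)}\leq\frac1R,\qquad|\mathcal P(s)|\leq\frac sR\quad\text{for }r<s<R.
$$
Then, for $L\geq16$ and $U'=\{Lr\leq|x|\leq R/L\}$,
$$
\|\n d\|_{L^2(U')}+\osc_{U'}d\leq CL^{-\alpha}.
$$
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Let $j_1$ be the least integer with $2^{j_1}>r$, and let $j_2=-2$. Lemma \ref{STEP}, applied to $d(2^j\cdot)$, gives
$$
\theta_j\leq\frac12\max_{|i-j|\leq\ell}\theta_i+C2^{j/2},\qquad j_1+\ell\leq j\leq j_2-\ell.
$$
Set $\phi_j=2^{\alpha(j_1-j)}+2^{\alpha(j-j_2)}$, so that $\phi_i\leq\sqrt2\,\phi_j$ for $|i-j|\leq\ell$. Let $Z$ be the maximum of $\theta_j/\phi_j$ over $j_1\leq j\leq j_2$. If it is attained within distance $\ell$ of an end point, then $Z\leq\sqrt2$. Otherwise $Z\leq Z/\sqrt2+C$. In both cases $\theta_j\leq C\phi_j$ for all these $j$. By Lemma \ref{EPS} and the Sobolev inequality,
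$$
\osc_{U_j}d\leq C(\theta_{j-1}+\theta_j+\theta_{j+1}+2^j)\leq C\phi_j,\qquad j_1<j<j_2.
$$
Summing over the annuli that meet $U'$ proves the lemma.
\end{proof}

\begin{lemma}[\textbf{Isolated singularities}]\label{REM}
An $H^2_{loc}$ solution of $h(d)=0$ with finite energy in a punctured disc extends smoothly to the disc. Every bubble belongs to $\mathcal X$.
\end{lemma}

\begin{proof}
In both cases $\mathcal P$ is constant by (\ref{POH}), and $\int|\mathcal P(r)|r^{-1}dr<\infty$. So $\mathcal P=0$. For a bubble, Lemma \ref{NECK} with $r$ large and $R\to\infty$ gives the limit at infinity. In a punctured disc, Lemma \ref{NECK} with $R$ small and $r\to0$ gives $\theta_j\leq C2^{\alpha j}$. Lemma \ref{EPS} then yields $\|\n d\|_{L^s(U_j)}\leq C2^{(\alpha-1+2/s)j}$, so that $\n d\in L^s$ near the origin for some $s>2$. A point has zero capacity, so $d$ is a weak solution across the origin, and (\ref{REG}) applies.
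\end{proof}

\begin{proposition}[\textbf{Bubbling without necks}]\label{TREE}
Let $U\subset\R^2$ be open, and let $d_n\in H^2_{loc}(U;S^2)$ have bounded energy. Suppose $\|h(d_n)\|_{L^2(U)}\to0$, where the Frank constants may depend on $n$ and converge to positive limits. Along a subsequence, there are a smooth map $d$ with $h(d)=0$ and a finite set $S\subset U$ such that $d_n\to d$ weakly in $H^1_{loc}(U)$, and both strongly in $H^1$ and uniformly on compact subsets of $U\setminus S$. For each $y\in S$ there are bubbles $\omega_1,\dots,\omega_l$ for the limiting constants, $l\geq1$, such that:
\begin{enumerate}
\item[(a)] each $\omega_i$ is a weak $H^1_{loc}$ limit of translations and dilations of $d_n$;
\item[(b)] $\omega_1(\infty)=d(y)$;
\item[(c)] for every continuous $Q(p,G)$ that is a quadratic form in $G$,
$$
\lim_{r\to0}\lim_{n\to\infty}\int_{B_r(y)}Q(d_n,\n d_n)dx=\sum_{i=1}^l\int_{\R^2}Q(\omega_i,\n\omega_i)dx.
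$$
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $|\n d_n|^2dx$ converges weakly to a measure. Let $S$ be the set of its atoms of mass at least $\varepsilon_0$. By Lemma \ref{EPS}, $d_n$ is bounded in $H^2_{loc}(U\setminus S)$. This gives the stated convergence and $h(d)=0$ outside $S$. By Lemma \ref{REM}, $d$ is smooth in $U$.

Let $y=0\in S$ have mass $\mathsf m$, and put $\varepsilon=\varepsilon_1/2$, so that $\mathsf m\geq2\varepsilon$. We argue by induction on the integer part of $\mathsf m/\varepsilon$. Fix $r_0$ with $\overline{B_{r_0}}\subset U$ and $\overline{B_{r_0}}\cap S=\{0\}$. Choose $R_n\to0$ so slowly that
\begin{equation}\label{OUT}
\|d_n-d\|_{(H^1\cap L^\infty)(B_{r_0}\setminus B_{R_n^2})}\to0.
\end{equation}
The integrals of $|\n d_n|^2$ over $B_{R_n^2}$ and over $B_{2R_n}$ both tend to $\mathsf m$. Let $B_{\lambda_n}(x_n)$ be a disc of least radius with
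$$
\int_{B_{\lambda_n}(x_n)\cap B_{2R_n}}|\n d_n|^2dx=\mathsf m-\varepsilon.
$$
For large $n$ we have $0<\lambda_n\leq R_n^2$, and the disc meets $B_{R_n^2}$, so $|x_n|\leq2R_n^2$.

The integral of $|\n d_n|^2$ over $\{\lambda_n<|x-x_n|<R_n\}$ tends to $\varepsilon<\varepsilon_1$. By (\ref{POH}), the other hypotheses of Lemma \ref{NECK} also hold on this annulus for large $n$. Hence
\begin{equation}\label{MID}
\|\n d_n\|_{L^2(V_n)}+\osc_{V_n}d_n\leq CL^{-\alpha},\qquad V_n=\{L\lambda_n\leq|x-x_n|\leq R_n/L\}.
\end{equation}

Apply the first paragraph to $\tilde d_n=d_n(x_n+\lambda_n\cdot)$, on discs exhausting the plane. We get a smooth limit $\omega$, which is a bubble or a constant, and a finite set $\tilde S\subset\overline{B_1}$. By the minimality of $\lambda_n$, each point of $\tilde S$ has mass at most $\mathsf m-\varepsilon$, so the induction hypothesis applies to it. On $|x-x_n|=R_n/L$, the maps $d_n$ tend to $d(0)$ by (\ref{OUT}). On $|x|=L$, the maps $\tilde d_n$ tend to $\omega$. Thus (\ref{MID}) gives $\omega(\infty)=d(0)$.

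Take as bubbles those belonging to the points of $\tilde S$, together with $\omega$ if it is nonconstant. Then (a) holds. For (c), split $B_r$ into $B_{L\lambda_n}(x_n)$, $V_n$ and the remainder. Use respectively the induction hypothesis, (\ref{MID}) and (\ref{OUT}), and let $n\to\infty$ and then $L\to\infty$. If $\omega$ is nonconstant, (b) holds with $\omega_1=\omega$. Otherwise $\omega\equiv d(0)$, and $\tilde S\neq\emptyset$ by (c) with $Q=|G|^2$. Then (b) follows from the induction hypothesis at any point of $\tilde S$.
\end{proof}

Together with Lemma \ref{RIGID}, this excludes concentration where the director stays away from $-e_3$. For $\eta\in(0,1)$ we write
$$
K_\eta=\{p\in S^2:|p+e_3|\geq\eta\}.
$$

\begin{proposition}[\textbf{No concentration away from $-e_3$}]\label{KEY}
Let $k_1\neq k_2$, $\eta\in(0,1)$ and $\Lambda>0$. There are $\kappa,C_1>0$, depending only on $\eta$, $\Lambda$ and the Frank constants, with the following property. Suppose that $d\in H^2(B_1;S^2)$ satisfies
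$$
\int_{B_1}|\n d|^2dx\leq\Lambda,\qquad\int_{B_1}q_+(d)dx\leq\kappa,\qquad\|h\|_{L^2(B_1)}\leq\kappa.
$$

{\rm(i)} If $\|\dist(d,K_\eta)\|_{L^2(B_1)}\leq\kappa$, then $d(0)\neq-e_3$.

{\rm(ii)} If $\|d-p\|_{L^2(B_1)}\leq\kappa$ for some $p\in K_\eta$, then
$$
\|d-p\|_{C^{1/2}(B_{1/8})}\leq C_1\big(\|d-p\|_{L^2(B_1)}+\|h\|_{L^2(B_1)}\big).
$$
\end{proposition}

\begin{proof}
Let $d_n$ satisfy the hypotheses of (i) with $\kappa=1/n$, and apply Proposition \ref{TREE}. The limit $d$ takes values in $K_\eta$. If $S$ contained a point, we would get a bubble $\omega_1$ with $\omega_1(\infty)\in K_\eta$, and $q_+(\omega_1)=0$ by lower semicontinuity. This contradicts Lemma \ref{RIGID}. Hence a subsequence converges uniformly and strongly in $H^1$ on $B_{1/2}$, and along it $d_n(0)\neq-e_3$ for large $n$. This proves (i) by contradiction.

In case (ii), the same argument shows that $\|d-p\|_{L^\infty(B_{1/2})}+\|\n d\|_{L^2(B_{1/2})}$ is as small as we wish if $\kappa$ is small. Let $\zeta\in C_0^\infty(B_{1/2})$ equal one on $B_{1/4}$, and test $h$ with $\zeta^2\Pi_d(d-p)$. Since $\n(\Pi_d(d-p))=\n d+O(|d-p||\n d|)$, we obtain
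$$
\int\zeta^2|\n d|^2dx\leq C\int|d-p|\big(\zeta^2|\n d|^2+|\zeta\n\zeta||\n d|+\zeta^2|h|\big)dx.
$$
It follows that $\|\n d\|_{L^2(B_{1/4})}\leq C(\|d-p\|_{L^2(B_1)}+\|h\|_{L^2(B_1)})$. Lemma \ref{EPS} and the embedding $H^2\subset C^{1/2}$ finish the proof.
\end{proof}

\section{Estimates for strong solutions}\label{sec4}

Let $(\rho,u,d)$ be a strong solution on $[0,T)$. By continuity, $\deg d(t)$ is constant. Set
$$
f=|\n u|^2+|\dot d|^2+|h|^2,\qquad F(t)=\int_{\R^2}f\,dx.
$$
Since $\dv u=0$, we have $\|\n u\|_{L^2}^2=2\|A\|_{L^2}^2$. The director equation and (\ref{EI}) therefore imply
\begin{equation}\label{EF}
\mathcal E(t)+c_0\int_0^tF\,ds\leq\mathcal E_0,
\end{equation}
where $c_0>0$ depends only on the Leslie coefficients. Note also that $d\in H^1_{loc}(\R^2\times[0,T))$.

\begin{lemma}[\textbf{Life span}]\label{LIFE}
Let $K\subsetneq S^2$ be closed, with $d_*$ in its interior, and put $y(t)=\|\dist(d(t),K)\|_{L^2}$. Then
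\begin{equation}\label{TR}
y(t)\leq y(0)+\int_0^t\sqrt F\,ds.
\end{equation}
If $\deg d_0\neq0$ and $y\|h\|_{L^2}\geq\beta>0$ a.e.\ in $(0,T)$, then
\begin{equation}\label{TB}
2\beta T\leq y(0)^2\big(e^{2\Delta/\beta}-1\big),\qquad\Delta:=c_0^{-1}\big(\mathcal E_0-E_*|\deg d_0|\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g=\dist(d,K)$ has compact support in $\R^2\times[0,T']$ for each $T'<T$, and $|\partial_tg+u\cdot\n g|\leq|\dot d|$ a.e. Multiplying by $g$ and using $\dv u=0$ gives $\frac12(y^2)'\leq y\sqrt F$, and hence (\ref{TR}).

If $\deg d_0\neq0$, then $d_0$ takes every value outside $K$, so $y(0)>0$. Let $z(t)$ be the right side of (\ref{TR}). Then $zz'\geq y\|h\|_{L^2}\geq\beta$, and therefore $F=(z')^2\geq\beta z'/z$. By (\ref{EF}) and (\ref{BPS}), $\int_0^TF\,dt\leq\Delta$. Thus $z\leq y(0)e^{\Delta/\beta}$. Integrating $zz'\geq\beta$ gives (\ref{TB}).
\end{proof}

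The proof of (\ref{TR}) also works for any nonempty closed $K$, with the norm taken over a disc, if $d\in K$ on the boundary of that disc up to time $t$.

For Theorem \ref{th2} we must prevent a very small bubble from travelling to a place where the surrounding director is $-e_3$. The energy law does not bound its speed, because $H^1\not\subset L^\infty$. The next lemma will provide a circle that the bubble cannot cross. Its proof applies a static estimate on well chosen time slices, as in Melcher \cite{MELCHER}. We use the identity
\begin{equation}\label{LOC}
\frac d{dt}\int\zeta|d-p|^2dx=2\int\zeta\,(d-p)\cdot\dot d\,dx+\int|d-p|^2\,u\cdot\n\zeta\,dx,
\end{equation}
valid for $p\in S^2$ and $\zeta\in C_0^\infty(\R^2)$.

\begin{lemma}[\textbf{Pointwise control}]\label{POINT}
Let $k_1\neq k_2$, and let $\eta,\Lambda,\kappa$ be as in Proposition \ref{KEY}. There is $\varepsilon>0$, depending only on $\eta$, $\Lambda$ and the Frank constants, such that the following holds. Let $x\in\R^2$, $r_0^2<T$, and $p_0\in S^2$ with $|p_0+e_3|\geq2\eta$. Suppose that, for all $t\in[0,r_0^2]$ and $0<r\leq r_0$,
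\begin{gather*}
\|\n d(t)\|_{L^2}^2\leq\Lambda,\qquad\int_{B_{r_0}(x)}q_+(d(t))\leq\kappa,\qquad\|d(t)-p_0\|_{L^2(B_{r_0}(x))}\leq\varepsilon r_0,\\
\int_0^{r_0^2}\!\!\int_{B_r(x)}f\leq\varepsilon^4\frac r{r_0},\qquad\int_0^{r_0^2}|(u)_{B_r(x)}|^2dt\leq\varepsilon^2.
\end{gather*}
Then $|d(x,t)-p_0|\leq\eta$ for all $t\in[0,r_0^2]$.
\end{lemma}

\begin{proof}
Take $x=0$ and fix $t_0\in[0,r_0^2]$. Let $\vartheta\leq\frac1{16}$ be chosen below, and put $r_j=\vartheta^jr_0$ and $\epsilon_j=2^{-j}\varepsilon$. Choose nested closed intervals $I_j\ni t_0$ of length $r_j^2$, with $I_0=[0,r_0^2]$. We construct $p_j\in S^2$ such that
\begin{equation}\label{IND}
X_j:=\sup_{t\in I_j}r_j^{-1}\|d(t)-p_j\|_{L^2(B_{r_j})}\leq C_2\epsilon_j,\qquad|p_{j+1}-p_j|\leq C_3\epsilon_j,
\end{equation}
where $C_2\geq1$ and $C_3$ do not depend on $\varepsilon$. The bound on $X_0$ is a hypothesis.

Suppose $p_0,\dots,p_j$ have been found. If $2C_3\varepsilon\leq\eta$, then $p_j\in K_\eta$. Rescale space by $r_j$ and time by $r_j^2$, and multiply $u$ by $r_j$. In the new variables,
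$$
\int_{I_j}\!\int_{B_1}f\leq\epsilon_j^4,\qquad\int_{I_j}|(u)_{B_1}|dt\leq\varepsilon.
$$
Pick $t'\in I_{j+1}$ with $\|h(t')\|_{L^2(B_1)}\leq\vartheta^{-1}\epsilon_j^2$. Set $p_{j+1}=d(0,t')$ and $Z=X_j+\vartheta^{-1}\epsilon_j^2$. For small $\varepsilon$, Proposition \ref{KEY}(ii) applies at time $t'$ and gives
$$
|p_{j+1}-p_j|\leq C_1Z,\qquad\sup_{B_{2\vartheta}}|d(t')-p_{j+1}|\leq C_1(2\vartheta)^{\frac12}Z.
$$
In particular, $\|d(t)-p_{j+1}\|_{L^2(B_1)}\leq CZ$ for all $t\in I_j$.

Integrate (\ref{LOC}) from $t'$ to $t\in I_{j+1}$, with $p=p_{j+1}$ and a cut-off $\zeta\in C_0^\infty(B_{2\vartheta})$ equal to one on $B_\vartheta$. Split $u$ into $(u)_{B_1}$ and $u-(u)_{B_1}$. By $|d-p|\leq2$ and the Poincar\'e inequality, the terms containing $\dot d$ and $u-(u)_{B_1}$ contribute at most $C_\vartheta\epsilon_j^2$. The term containing $(u)_{B_1}$ contributes at most $C_\vartheta\varepsilon Z^2$. Hence
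$$
X_{j+1}^2\leq(C\vartheta+C_\vartheta\varepsilon)Z^2+C_\vartheta\epsilon_j^2,
$$
with $C$ independent of $\vartheta$. Choose first $\vartheta$ and then $\varepsilon$ so small that $C\vartheta+C_\vartheta\varepsilon\leq\frac1{16}$ and $\varepsilon\leq\vartheta$. Then $X_{j+1}\leq\frac14X_j+C'_\vartheta\epsilon_j$. This proves (\ref{IND}) with $C_2=\max\{1,4C'_\vartheta\}$ and $C_3=C_1(C_2+1)$.

Since $d$ is continuous and $X_j\to0$, we have $p_j\to d(0,t_0)$. Therefore $|d(0,t_0)-p_0|\leq2C_3\varepsilon\leq\eta$.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Blow-up.} Put $\Lambda=2(NE_*+1)/\min\{k,k_3\}$, take $\kappa$ from Proposition \ref{KEY}, and set $\delta=\min\{\kappa,1\}$. By (\ref{EF}) and (\ref{BPS}), for all $t<T$,
$$
\int_{\R^2}|\n d(t)|^2dx\leq\Lambda,\qquad\int_{\R^2}q_+(d(t))dx\leq\kappa.
$$
Let $y=\|\dist(d(t),K_\eta)\|_{L^2}$. Since $N\neq0$ and $d_*\neq-e_3$, there is a point $x_0$ with $d(x_0,t)=-e_3$, and so $y>0$. Suppose $y\|h(t)\|_{L^2}\leq\kappa^2$. Then $x\mapsto d(x_0+\kappa^{-1}yx,t)$ satisfies all the hypotheses of Proposition \ref{KEY}(i), but not its conclusion. Therefore $y\|h\|_{L^2}\geq\kappa^2$ throughout $(0,T)$.

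We apply Lemma \ref{LIFE} with $K=K_\eta$ and $\beta=\kappa^2$. Since $\Delta\leq1/c_0$ and $y(0)^2\leq4|\{|d_0+e_3|<\eta\}|$, the bound on $T$ follows from (\ref{TB}).

\textbf{Steady solutions.} Let $\omega$ be one of the maps in Lemma \ref{GROUND}(i) or (iii). Summing Lemma \ref{EPS} over unit discs far from the origin shows that $\n\omega\in H^1$. Since $h(\omega)=0$, we have $\dv\sigma^E=-\n W$. Thus $(\rho_0,0,\omega)$ is a strong solution for all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $B=\overline{B_R}$. Choose $R'>R$ and $\eta\in(0,1)$ such that $|\bar d+e_3|\geq2\eta$ on $B_{R'}$. If the theorem fails, there are strong solutions $(\rho_n,u_n,d_n)$, existing beyond time $\tau$, whose data satisfy the hypotheses with $\delta=1/n$. Their energies are bounded, so $\|\n d_n(t)\|_{L^2}^2\leq\Lambda$ for some $\Lambda$. Put $r_n=n^{-1/2}$.

\textbf{Step 1. Vanishing of the dissipation.} Let $t_n\in[0,r_n^2]$ be arbitrary. The first two lines of (\ref{el}) and (\ref{EF}) show that
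\begin{equation}\label{WK}
\int\rho_n(t_n)\phi\,dx\to\int\rho_0\phi\,dx,\qquad\int(\rho_nu_n)(t_n)\cdot\varphi\,dx\to\int\rho_0\bar u\cdot\varphi\,dx
\end{equation}
for all $\phi,\varphi\in C_0^\infty$ with $\dv\varphi=0$. Indeed, the fluxes $\rho_nu_n$, $\rho_nu_n\otimes u_n$, $\sigma_n^E$ and $\sigma_n^L$ are bounded in $L^2(0,\tau;L^1_{loc})$. Using $|u_n|^2\geq2u_n\cdot\varphi-|\varphi|^2$, and then letting $\varphi\to\bar u$ in $L^2$, we get
\begin{equation}\label{KIN}
\liminf_{n\to\infty}\int(\rho_n|u_n|^2)(t_n)dx\geq\int\rho_0|\bar u|^2dx.
\end{equation}

By (\ref{WK}), the mass of $\rho_n(t)$ in some fixed disc is bounded from below for $t\leq r_n^2$ and $n$ large. The Poincar\'e inequality then gives, for every $L$,
\begin{equation}\label{UL}
\|u_n(t)\|_{L^2(B_L)}\leq C_L\big(1+\|\n u_n(t)\|_{L^2}\big),\qquad t\leq r_n^2.
\end{equation}
Thus $\|\partial_td_n\|_{L^1(B_L)}\leq C_L(1+\sqrt{F_n})$, and $d_n(t_n)\to\bar d$ weakly in $H^1_{loc}$.

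Subtracting $E_*(\deg\bar d+N)$ from (\ref{EF}) and using (\ref{BPS}), we find
\begin{align*}
\frac12\int(\rho_n|u_n|^2)(t_n)dx&+\int q_+(d_n(t_n))dx+c_0\int_0^{t_n}F_ndt\\
&\leq\frac12\int\rho_0|\bar u|^2dx+\int q_+(\bar d)dx+o(1).
\end{align*}
We combine this with (\ref{KIN}) and with the lower semicontinuity of $\int q_+$, first on $\R^2$ and then on the complement of an arbitrarily small disc. Since $t_n$ is arbitrary, it follows that
\begin{equation}\label{SMALL}
\Delta_n:=\int_0^{r_n^2}F_ndt\to0,\qquad\sup_{t\leq r_n^2}\ \sup_{|x|\leq R'}\int_{B_{r_n}(x)}q_+(d_n(t))\to0.
\end{equation}

\textbf{Step 2. A circle on which $d_n$ avoids $-e_3$.} The function $s\mapsto\int_0^{r_n^2}\int_{\partial B_s}f_n$ has integral $\Delta_n$. By the Hardy--Littlewood maximal inequality there is $s_n\in(R,R')$ such that, for every $x\in\Gamma_n:=\partial B_{s_n}$,
\begin{equation}\label{MAX}
\int_0^{r_n^2}\!\!\int_{B_r(x)}f_n\leq C\Delta_nr\qquad\text{for all }r>0.
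\end{equation}
The means of $u_n$ over concentric discs of radii $r\leq r'\leq2r$ differ by at most $C\|\n u_n\|_{L^2(B_{r'}(x))}$. Summing over dyadic radii, and using (\ref{MAX}) and (\ref{UL}), we obtain
\begin{equation}\label{MEAN}
\|(u_n)_{B_r(x)}\|_{L^2(0,r_n^2)}\leq C\big(r_n+\Delta_n^{\frac12}\big),\qquad x\in\Gamma_n,\quad 0<r\leq1.
\end{equation}

Next use (\ref{LOC}) with $p=\bar d(x)$ and a cut-off between $B_{r_n}(x)$ and $B_{2r_n}(x)$. By $|d_n-p|\leq2$, (\ref{MEAN}) and the Poincar\'e inequality, for $t\leq r_n^2$,
$$
r_n^{-2}\|d_n(t)-\bar d(x)\|_{L^2(B_{r_n}(x))}^2\leq r_n^{-2}\|d_n(0)-\bar d(x)\|_{L^2(B_{2r_n}(x))}^2+C\big(r_n+\Delta_n^{\frac12}\big).
$$
Since $\|d_n(0)-\bar d\|_{L^2}\leq r_n^2$ and $\bar d$ is uniformly continuous,
\begin{equation}\label{NEAR}
\sup_{t\leq r_n^2}\ \sup_{x\in\Gamma_n}\ r_n^{-1}\|d_n(t)-\bar d(x)\|_{L^2(B_{r_n}(x))}\to0.
\end{equation}
In view of (\ref{SMALL})--(\ref{NEAR}), Lemma \ref{POINT} applies for large $n$ at every $x\in\Gamma_n$, with $r_0=r_n$ and $p_0=\bar d(x)$. Hence $d_n\in K_\eta$ on $\Gamma_n\times[0,r_n^2]$.

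\textbf{Step 3. The contradiction.} Outside $B_{s_n}$, the point at infinity included, $d_n(0)$ is uniformly close to $\bar d$. Both maps avoid $-e_3$ on $\Gamma_n$, so they have the same Brouwer degree over $-e_3$ on the exterior of $\Gamma_n$. As $\bar d\neq-e_3$ on $B_{s_n}$, this common degree is $\deg\bar d$. The degree of $d_n(0)$ over $-e_3$ on $B_{s_n}$ is therefore $N$. By Step 2, the same is true of $d_n(t)$ for all $t\leq r_n^2$.

Choose $t_n\leq r_n^2$ with $r_n\|h(d_n(t_n))\|_{L^2}\leq\Delta_n^{1/2}$, and then $x_n\in B_{s_n}$ with $d_n(x_n,t_n)=-e_3$. The version of (\ref{TR}) on a disc gives
$$
\|\dist(d_n(t_n),K_\eta)\|_{L^2(B_{s_n})}\leq r_n^2+r_n\Delta_n^{\frac12}=o(r_n).
$$
The disc $B_{r_n/2}(x_n)$ lies either in $B_{s_n}$ or in $B_{r_n}(x)$ for some $x\in\Gamma_n$. In the second case we use (\ref{NEAR}). In both cases, the $L^2$ norm of $\dist(d_n(t_n),K_\eta)$ on this disc is $o(r_n)$. By (\ref{SMALL}), for large $n$ the map $x\mapsto d_n(x_n+\frac12r_nx,t_n)$ contradicts Proposition \ref{KEY}(i).
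\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Part (i).} Apply Lemma \ref{LIFE} with $K=\{p:|p-d_*|\leq1/n\}$. Since $T=\infty$, there is a time $t_n$ at which $y_n=\|\dist(d(t_n),K)\|_{L^2}>0$ satisfies $y_n\|h(t_n)\|_{L^2}\leq n^{-2}$. Take $x_n$ with $d(x_n,t_n)=-d_*$, and set $d_n(x)=d(x_n+ny_nx,t_n)$. Then
$$
\|h(d_n)\|_{L^2}\leq\frac1n,\qquad d_n\to d_*\ \text{ in }L^2_{loc},\qquad d_n(0)=-d_*.
$$
So the origin belongs to the set $S$ of Proposition \ref{TREE}, and we obtain a bubble $\omega$ with $\omega(\infty)=d_*$. The lower semicontinuity of $\int q_\pm$ and (\ref{BPS}) give
$$
E(\omega)\mp E_*\deg\omega\leq\mathcal E_0\mp E_*\deg d_0
$$
for both signs. This is (\ref{steady}).

\textbf{Part (ii).} By the symmetry $d\mapsto-d$, we may take $\deg d_0=1$. Suppose the assertion is false, and apply (i). Condition (\ref{steady}) is unchanged when $\mathcal E_0$ and the Frank constants are divided by $k_2$. We thus obtain constants $(k_1^n,1,k_3^n)\to(1,1,1)$, with $k_1^n\neq1$ and $b_n:=(k_3^n-1)/(k_1^n-1)\to b$, and bubbles $\omega^n$ for these constants such that
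\begin{equation}\label{12}
\dist(\omega^n(\infty),\{e_3,-e_3\})\geq\eta,\qquad E^n(\omega^n)+E_*^n|1-\deg\omega^n|\leq12\pi-\eta.
\end{equation}
Here $E_*^n\to4\pi$. Dilate $\omega^n$ so that its energy and its oscillation outside $B_{1/n}$ are at most $1/n$. In Proposition \ref{TREE} the limit is then constant, and $S=\{0\}$ because $\int|\n\omega^n|^2dx\geq\varepsilon_0$.

The resulting bubbles $\omega_1,\dots,\omega_l$ are harmonic maps of finite energy. Such maps are rational functions of $z$ or of $\bar z$, see \cite{BC}. Their degrees $N_i$ are thus nonzero, and their energies are $4\pi|N_i|$. By Proposition \ref{TREE}(c) and (\ref{12}),
$$
\sum_i|N_i|+\Big|1-\sum_iN_i\Big|<3.
$$
The left side is odd, so it equals one. Hence $l=1$ and $N_1=1$. Up to a translation and a dilation,
$$
\omega_1=R_0\omega_0,\qquad\omega_0(x)=\frac{(2x_1,2x_2,1-|x|^2)}{1+|x|^2},\qquad R_0\in SO(3).
$$
Moreover, $R_0e_3\neq\pm e_3$ by Proposition \ref{TREE}(b) and (\ref{12}).

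We now use the invariance of the Dirichlet energy under rotations of the target. The null Lagrangian in (\ref{OF}) is a multiple of $d^3\,d\cdot(\partial_1d\times\partial_2d)$, so its integral vanishes by (\ref{DEG}). Thus, on $\mathcal X$,
\begin{gather*}
2E^n(d)=\int|\n d|^2dx+(k_1^n-1)\mathcal J_{b_n}(d),\\
\mathcal J_b(d):=\int\big((\dv d)^2+b|(d\cdot\n)d|^2\big)dx.
\end{gather*}
Let $X$ be a skew matrix. Test $h(\omega^n)=0$ with $\zeta X\omega^n$, where $\zeta$ runs through cut-off functions with $\zeta\uparrow1$ and $\|\n\zeta\|_{L^2}\to0$. This shows that $\frac d{ds}E^n(e^{sX}\omega^n)=0$ at $s=0$. Since $k_1^n\neq1$, the same holds for $\mathcal J_{b_n}(e^{sX}\omega^n)$. This derivative is the integral of a quadratic form in $\n\omega^n$, so Proposition \ref{TREE}(c) allows us to pass to the limit. We conclude that $R_0$ is a critical point of $R\mapsto\mathcal J_b(R\omega_0)$ on $SO(3)$.

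It remains to compute this function. The map $d=R\omega_0$ is conformal, so $|(d\cdot\n)d|^2=(1-(d^3)^2)\,d\cdot(\partial_1d\times\partial_2d)$. By (\ref{DEG}), its integral is $8\pi/3$ for every $R$. In polar coordinates $(r,\phi)$,
\begin{align*}
\frac{(1+r^2)^2}2\dv d={}&R_{11}+R_{22}-2r(R_{13}\cos\phi+R_{23}\sin\phi)\\
&-r^2\big((R_{11}-R_{22})\cos2\phi+(R_{12}+R_{21})\sin2\phi\big).
\end{align*}
Write $R$ as a product of rotations about $e_3$, $e_2$, $e_3$ through the Euler angles $\psi_1,\theta,\psi_2$, and put $c=\cos\theta$. Then $R_{13}^2+R_{23}^2=1-c^2$ and
$$
R_{11}+R_{22}=(1+c)\cos(\psi_1+\psi_2),\qquad(R_{11}-R_{22})^2+(R_{12}+R_{21})^2=(1-c)^2.
$$
The integrals $\int_0^\infty s^j(1+s)^{-4}ds$ equal $\frac13,\frac16,\frac13$ for $j=0,1,2$. Therefore
\begin{align*}
\int(\dv d)^2dx&=\frac{4\pi}3\Big((1+c)^2\cos^2(\psi_1+\psi_2)+1-c^2+\frac12(1-c)^2\Big)\\
&=\frac{8\pi}3+\frac{2\pi}3(1+\cos\theta)^2\cos\big(2(\psi_1+\psi_2)\big).
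\end{align*}
At $R_0$ we have $0<\theta<\pi$. The vanishing of the derivatives in $\theta$ and $\psi_1$ would force both the cosine and the sine of $2(\psi_1+\psi_2)$ to be zero. This contradiction proves (ii).
\end{proof}

\end{document}
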